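\documentclass[10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Existence by monotone resets]{Nonlocal degenerate parabolic hyperbolic
equations with exterior data: Existence by monotone resets}
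\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained existence proof for entropy solutions of
$$\partial_tu+\operatorname{div}\big(f(u)\big)=\L[b(u)]$$
on a bounded domain with Dirichlet data on its complement, where $\L$ is a
symmetric L\'evy operator and $b$ is nondecreasing. Endal, Jakobsen, and M{\ae}hlen
proved existence when the L\'evy measure is finite or the symbol of $-\L$ tends to
infinity. Our proof needs neither condition. We solve the equation in the whole
space and reset the solution outside the domain, from above on one dyadic time grid
and from below on another. The result is monotone with respect to each grid and
therefore converges almost everywhere. No energy estimates, entropy-process
solutions, or uniqueness theorems are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded domain and $T>0$. This paper concerns the
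existence of entropy solutions of
\begin{equation}\label{E}
\begin{cases}
\partial_tu+\operatorname{div}\big(f(u)\big)=\L[b(u)]
  \qquad&\text{in}\quad Q\coloneqq(0,T)\times\Omega,\\
u=u^c &\text{in}\quad Q^c\coloneqq(0,T)\times\Omega^c,\\
u(0,\cdot)=u_0 &\text{on}\quad\Omega.
\end{cases}
\end{equation}
The data are bounded, $f$ and $b$ are locally Lipschitz, and $b$ is nondecreasing and
may be constant on intervals. The diffusion is given by a symmetric L\'evy measure $\mu$,
\begin{equation}\label{levy}
\L[\phi](x)\coloneqq\lim_{\e\to0}\int_{|z|>\e}\big(\phi(x+z)-\phi(x)\big)\dd\mu(z),
\end{equation}
the standard example being $\L=-(-\Delta)^{\alpha/2}$ with $\alpha\in(0,2)$.

For $b=0$, entropy solutions are due to Kru\v{z}kov \cite{Kru70}. Boundary conditions
were included by Bardos, Le Roux, and N\'ed\'elec \cite{BLN79} and by Otto
\cite{Ott96}; see also Vovelle \cite{Vov02}. Degenerate local diffusion was treated by
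Carrillo \cite{Car99}, and with nonhomogeneous boundary data in \cite{MPT02,MiVo03}.
The nonlocal theory in the whole space was developed by Alibaud \cite{Ali07} and by
Cifani and Jakobsen \cite{CiJa11}; see also \cite{ACJ12,EnJa14}.

For \eqref{E} itself, Alibaud, Endal, Jakobsen, and M{\ae}hlen \cite{AEJM25} found the
entropy formulation and proved uniqueness. Existence is the main theorem of Endal,
Jakobsen, and M{\ae}hlen \cite{EJM25}, and is proved there provided that
\begin{equation}\label{dichotomy}
\mu(\R^d)<\infty\qquad\text{or}\qquad
\lim_{|\xi|\to\infty}\int_{\R^d}\big(1-\cos(\xi\cdot z)\big)\dd\mu(z)=\infty.
\end{equation}
The main obstacle is strong convergence of approximate solutions, since a bounded
domain rules out the usual translation estimates. The proof in \cite{EJM25} starts
from the theory of conservation laws on domains \cite{PoVo03} and a fixed point
argument, and then approximates $\L$ twice. To pass to the limit it uses compactness
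of $b(u)$, derived from an energy estimate, and an extension of the uniqueness proof
of \cite{AEJM25} to entropy-process solutions. Condition \eqref{dichotomy} comes from
the compactness step, and existence without it is left open in \cite{EJM25}.

We obtain strong convergence from order instead. This gives existence for every
symmetric L\'evy measure (Theorem \ref{thm:main}).

\medskip\noindent\textit{The construction in three steps:}
\begin{enumerate}[{\rm(i)}]
\item \textit{Two families of resets.} Solve the equation in all of $\R^d$. At
multiples of $2^{-m}T$, replace the solution $v$ by $\min\{v,u^c\}$ in $\Omega^c$. At
multiples of $2^{-n}T$, replace it there by $\max\{v,u^c\}$. The resulting function
decreases with $m$ and increases with $n$, so it has an iterated limit $u$
(Lemma \ref{lem:monotone}).
\item \textit{Compatible test functions.} If $u^c\le k$ on the part of $Q^c$ where a
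test function $\varphi$ is positive, then no reset increases $\int(v-k)^+\varphi\dd x$.
This yields the entropy inequality for such pairs $(k,\varphi)$, and also the exterior
condition (Proposition \ref{prop:limit}).
\item \textit{The boundary term.} The definition of solution only requires
$b(u^c)\le b(k)$ on that set. We reduce to (ii) by raising $k$, outside $\Omega$ and in
a boundary layer, within an interval where $b$ is constant. The error is the boundary
term of the definition (Proposition \ref{prop:boundary}).
\end{enumerate}

\begin{remark}
Several ideas are borrowed. Approximations that are monotone in two parameters, in
opposite directions, appear in work of Ammar and Wittbold \cite{AmWi03}. The closest
precedent for our method is the penalization used by Ammar, Wittbold, and Carrillo
\cite{AWC06} for conservation laws with nonhomogeneous boundary data. Alternating a
semigroup with a projection is a known way to impose Dirichlet conditions in linear
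problems, see e.g.\ \cite{ArBa93}. Sign restrictions on pairs $(k,\varphi)$ go back to
\cite{Car99}, and step (iii) is a boundary layer argument in the tradition of
\cite{Ott96,Vov02,MiVo03}. What we add is the use of one-sided resets on nested time
grids, and the verification that their limit solves \eqref{E}.
\end{remark}

\subsubsection*{Outline of paper}
Section \ref{sec:main} contains the setting and the main result. Steps (i) and (ii)
are carried out in Section \ref{sec:resets} and step (iii) in Section
\ref{sec:boundary}. They are combined in Section \ref{sec:existence}. The only PDE
result needed is the known solvability of the Cauchy problem in $\R^d$, which we prove
in Appendix \ref{app} for completeness.

\section{Assumptions, entropy solutions, and main result}\label{sec:main}

\subsubsection*{Notation}
We write $\vee$ and $\wedge$ for maximum and minimum, $a^\pm=(\pm a)\vee0$, and $\chi$
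for indicator functions, and we set $\sgn^\pm(a)=\pm\chi_{\{\pm a>0\}}$. Let
$M=(0,T)\times\R^d$ and $\Gamma=(0,T)\times\partial\Omega$, and let $\sigma$ be the
surface measure on $\partial\Omega$. Convergence in $L^1_\loc$ means convergence in
$L^1((0,T)\times B)$ for every ball $B$. By $\rho_\e$ we denote an even, nonnegative
standard mollifier supported in $\{|x|\le\e\}$.

Restricting the integral in \eqref{levy} to $|z|<r$ or to $|z|\ge r$ defines $\L^{<r}$
and $\L^{\ge r}$. The operator $\L^{\ge r}$ is bounded on $L^1$ and on $L^\infty$ (we
use Borel representatives throughout). For a test function $\varphi$, the function
$\L^{<r}[\varphi]$ is bounded and compactly supported, by the symmetry of $\mu$ and
Taylor's formula.

\subsubsection*{Assumptions}
Our hypotheses are:
\begin{align}
&\text{$\Omega\subset\R^d$ is open and bounded, with $C^2$ boundary.}
\tag{$\mathrm{A}_\Omega$}\label{AO}\\
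&\text{$f\colon\R\to\R^d$ is locally Lipschitz.}
\tag{$\mathrm{A}_f$}\label{Af}\\
&\text{$b\colon\R\to\R$ is locally Lipschitz and nondecreasing.}
\tag{$\mathrm{A}_b$}\label{Ab}\\
&\text{$u^c$ is bounded and continuous on $[0,T]\times\Omega^c$.}
\tag{$\mathrm{A}_{u^c}$}\label{Ac}\\
&u_0\in L^\infty(\Omega).
\tag{$\mathrm{A}_{u_0}$}\label{A0}\\
&\text{$\mu\ge0$ is a symmetric Borel measure, $\mu(\{0\})=0$, and
$\textstyle\int(|z|^2\wedge1)\dd\mu<\infty$.}
\tag{$\mathrm{A}_\mu$}\label{Am}
\end{align}

\begin{remark}\label{rem:assumptions}
In \cite{AEJM25,EJM25} it is also assumed that $b'\in BV_\loc(\R)$ and that $u^c$
extends to a bounded $C^2$ function on $[0,T]\times\R^d$. We need neither.
\end{remark}

\subsubsection*{Entropy solutions}
Let $F^\pm(v,k)=\sgn^\pm(v-k)(f(v)-f(k))$. For a bounded function $v$, a level
$k\in\R$, a test function $\varphi$, and a radius $r>0$ (omitted from the notation), put
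\begin{align*}
D_k^\pm[v,\varphi]&\coloneqq(v-k)^\pm\partial_t\varphi+F^\pm(v,k)\cdot\nabla\varphi
 +\sgn^\pm(v-k)\,\L^{\ge r}[b(v)]\,\varphi,\\
E_k^\pm[v,\varphi]&\coloneqq D_k^\pm[v,\varphi]+(b(v)-b(k))^\pm\L^{<r}[\varphi].
\end{align*}
To $u\in L^\infty(M)$ we associate the linear functionals
$$
\E_k^\pm(\varphi)\coloneqq\int_QD_k^\pm[u,\varphi]\dd x\dd t
+\int_M(b(u)-b(k))^\pm\L^{<r}[\varphi]\dd x\dd t
+\int_\Omega(u_0-k)^\pm\varphi(0,\cdot)\dd x.
$$
In this notation, the definition of \cite{AEJM25,EJM25} reads as follows.

\begin{definition}[Entropy solution]\label{def}
We call $u\in L^\infty(M)$ an \emph{entropy solution} of \eqref{E} when the following hold.
\begin{enumerate}[(a)]
\item Whenever $r>0$, $k\in\R$, and $0\le\varphi\in C_c^\infty([0,T)\times\R^d)$ satisfy
\begin{equation}\label{admissible}
(b(u^c)-b(k))^\pm\varphi=0\qquad\text{in }Q^c,
\end{equation}
we have
\begin{equation}\label{entropy}
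\E_k^\pm(\varphi)+L_f\int_\Gamma(u^c-k)^\pm\varphi\dd\sigma\dd t\ge0.
\end{equation}
\item $u=u^c$ a.e.\ in $Q^c$.
\end{enumerate}
\end{definition}

Here $L_f$ is a Lipschitz constant of $f$. Our proof works for any constant that is
valid on an interval containing $k$ and the values of $u^c$.

\subsubsection*{Auxiliary results}
We use the solution operator of the Cauchy problem in the following form. The result
is not new, see \cite{CiJa11,ACJ12,EnJa14}; Appendix \ref{app} gives a direct proof.

\begin{proposition}[Cauchy problem]\label{prop:cauchy}
Assume \eqref{Af}, \eqref{Ab}, and \eqref{Am}. Let $R>0$ and
$X\coloneqq\{v\in L^1(\R^d):|v|\le R\}$. There are maps $S_t\colon X\to X$, $t\ge0$,
such that for $v_0,w_0\in X$:
\begin{enumerate}[{\rm(a)}]
\item $S_0=\mathrm{Id}$, $S_{t+s}=S_tS_s$, and $t\mapsto S_tv_0$ is continuous in $L^1(\R^d)$.
\item If $v_0\le w_0$, then $S_tv_0\le S_tw_0$.
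\item If $0\le s\le t\le T$ and $v(\tau)=S_{\tau-s}v_0$, then for all $r>0$, $k\in\R$,
and $0\le\varphi\in C_c^\infty(\R^{1+d})$,
\begin{equation}\label{cauchy}
\int_{\R^d}(v(t)-k)^\pm\varphi(t)\dd x\le\int_{\R^d}(v(s)-k)^\pm\varphi(s)\dd x
+\int_s^t\!\!\int_{\R^d}E_k^\pm[v,\varphi]\dd x\dd\tau.
\end{equation}
\end{enumerate}
\end{proposition}

The next lemma deals with the discontinuity of $\sgn^\pm$ when taking limits.

\begin{lemma}\label{lem:limit}
Assume \eqref{Af}, \eqref{Ab}, and \eqref{Am}. Let $(v_j)$ be bounded in $L^\infty(M)$
and converge to $v$ in $L^1_\loc$, and let $r>0$ and $\varphi\in C_c^\infty(\R^{1+d})$.
\begin{enumerate}[{\rm(a)}]
\item For all but countably many $k$, $E_k^\pm[v_j,\varphi]\to E_k^\pm[v,\varphi]$ in $L^1(M)$.
\item For every $k$, $E_{k\pm\e}^\pm[v,\varphi]\to E_k^\pm[v,\varphi]$ in $L^1(M)$ as
$\e\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
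In both cases the functions are uniformly bounded and vanish outside a fixed bounded
set. Every translate of $b(v_j)-b(v)$ tends to zero in $L^1_\loc$, and $\mu$ is finite
on $\{|z|\ge r\}$. Hence $\L^{\ge r}[b(v_j)]\to\L^{\ge r}[b(v)]$ in $L^1_\loc$ by
Fubini's theorem and dominated convergence. For all but countably many $k$ the set
$\{v=k\}$ is null, and then $\sgn^\pm(v_j-k)\to\sgn^\pm(v-k)$ in $L^1_\loc$. The other
terms are Lipschitz functions of $v_j$, so (a) follows. Part (b) follows by dominated
convergence, since $\sgn^\pm(a-(k\pm\e))\to\sgn^\pm(a-k)$ for every $a\in\R$.
\end{proof}

\subsubsection*{Existence}
We can now state the main result.

\begin{theorem}[Existence]\label{thm:main}
Under assumptions \eqref{AO}--\eqref{Am}, problem \eqref{E} has an entropy solution.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{EJM25}. It also covers the measures for which
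\eqref{dichotomy} fails, such as the example
$\frac12\sum_{j\ge1}(\delta_{2^{-j}}+\delta_{-2^{-j}})$ of \cite[Appendix A]{EJM25}.
\end{remark}

\section{One-sided resets and monotone convergence}\label{sec:resets}

From now on we assume \eqref{AO}--\eqref{Am}. Fix
$R>\|u_0\|_\infty\vee\|u^c\|_\infty$, and let $X$ and $S_t$ be as in Proposition
\ref{prop:cauchy}. For $m,n\in\N$ put
$$
\T_n\coloneqq\{j2^{-n}T:j=1,\dots,2^n\},\qquad
g_{m,n}\coloneqq(u^c)^+\chi_{\{|x|<n\}}-(u^c)^-\chi_{\{|x|<m\}}.
$$
The function $g_{m,n}$ is an integrable substitute for $u^c$, and equals $u^c$ when
$|x|<m\wedge n$. We define the \emph{reset} $P_{m,n}^t\colon X\to X$ at time $t$ by
$$
P_{m,n}^tv\coloneqq v\quad\text{in }\Omega,\qquad
P_{m,n}^tv\coloneqq(v\wedge\alpha)\vee\beta\quad\text{in }\Omega^c,
$$
where
$$
\alpha=\begin{cases}g_{m,n}(t,\cdot)&\text{if }t\in\T_m,\\+\infty&\text{otherwise,}\end{cases}
\qquad\qquad
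\beta=\begin{cases}g_{m,n}(t,\cdot)&\text{if }t\in\T_n,\\-\infty&\text{otherwise.}\end{cases}
$$
Let $u_{m,n}(0)$ equal $u_0$ in $\Omega$ and $g_{m,n}(0,\cdot)$ in $\Omega^c$. Choose
$N\ge m\vee n$, write $t_j=j2^{-N}T$, and define $u_{m,n}\colon[0,T]\to X$ recursively by
\begin{equation}\label{scheme}
\begin{aligned}
u_{m,n}(t)&\coloneqq S_{t-t_j}u_{m,n}(t_j)\qquad\text{for }t_j<t<t_{j+1},\\
u_{m,n}(t_{j+1})&\coloneqq P_{m,n}^{t_{j+1}}S_{t_{j+1}-t_j}u_{m,n}(t_j).
\end{aligned}
\end{equation}
The result does not depend on $N$, because $S$ is a semigroup and $P^t_{m,n}$ is the
identity for $t\notin\T_{m\vee n}$. It is piecewise continuous in $L^1(\R^d)$, and so
defines an element of $L^\infty(M)$.

\begin{lemma}[Monotone convergence]\label{lem:monotone}
We have $u_{m+1,n}\le u_{m,n}\le u_{m,n+1}$. Consequently, the limit
$$u\coloneqq\lim_{n\to\infty}\lim_{m\to\infty}u_{m,n}$$
exists a.e.\ in $M$, and there are $m_n\ge n$ such that $u_{m_n,n}\to u$ in $L^1_\loc$.
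\end{lemma}

\begin{proof}
The function $g_{m,n}$ is nonincreasing in $m$ and nondecreasing in $n$. As the grids
are nested, the same is true of $\alpha$ and $\beta$, and hence of $P^t_{m,n}v$ for
fixed $t$ and $v$. It is also true of $u_{m,n}(0)$. Both $P^t_{m,n}$ and $S_t$
preserve order, so the inequalities follow from \eqref{scheme} by induction on $j$,
using one $N>m\vee n$ for all three functions.

Thus $u_{\infty,n}\coloneqq\lim_mu_{m,n}$ exists and is nondecreasing in $n$, so $u$
exists. All these functions are bounded by $R$, and both limits therefore hold in
$L^1_\loc$. It remains to pick $m_n\ge n$ with
$\|u_{m_n,n}-u_{\infty,n}\|_{L^1((0,T)\times\{|x|<n\})}\le1/n$.
\end{proof}

\begin{lemma}[Entropy inequality across resets]\label{lem:reset}
Let $0\le s\le t\le T$, $k\in\R$, and $0\le\varphi\in C_c^\infty(\R^{1+d})$. Suppose
that $\varphi=0$ for $|x|\ge m\wedge n$ and that $(u^c-k)^\pm\varphi=0$ on
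$[s,t]\times\Omega^c$. Then \eqref{cauchy} holds for $v=u_{m,n}$ and every $r>0$.
\end{lemma}

\begin{proof}
Let $\tau\in(s,t]$ and $w\in X$. If the reset changes $w$ at a point $x$ with
$\varphi(\tau,x)>0$, then $x\in\Omega^c$, the new value is $u^c(\tau,x)$, and
$(u^c(\tau,x)-k)^\pm=0$. Therefore
$$(P^\tau_{m,n}w-k)^\pm\varphi(\tau)\le(w-k)^\pm\varphi(\tau)\qquad\text{in }\R^d.$$
Now apply Proposition \ref{prop:cauchy}(c) on each of the intervals into which
$\T_{m\vee n}$ divides $[s,t]$, and add the results.
\end{proof}

We call a pair $(k,\varphi)$, with $k\in\R$ and
$0\le\varphi\in C_c^\infty([0,T)\times\R^d)$, \emph{$\pm$-compatible} if
\begin{equation}\label{compatible}
(u^c-k)^\pm\varphi=0\qquad\text{in }Q^c.
\end{equation}

\begin{proposition}\label{prop:limit}
Suppose that $u_{m,n}\to u$ in $L^1_\loc$ along a sequence with $m\wedge n\to\infty$. Then:
\begin{enumerate}[{\rm(a)}]
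\item $u=u^c$ a.e.\ in $Q^c$.
\item $\E_k^\pm(\varphi)\ge0$ for all $r>0$ and all $\pm$-compatible pairs $(k,\varphi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $I\subset(0,T)$ be an open interval and $B\subset\R^d\setminus\overline\Omega$
an open ball, and suppose that $u^c\le k$ on $I\times B$. Let
$0\le\phi\in C_c^\infty(B)$, and let $m\wedge n$ be so large that
$B\subset\{|x|<m\wedge n\}$. For $t\in I$ with $t-2^{-m}T\in I$, let $s$ be the last
point of $\T_m$ with $s\le t$. Then $s\in I$, and the reset at time $s$ gives
$u_{m,n}(s)\le u^c(s,\cdot)\le k$ in $B$. Lemma \ref{lem:reset}, with $r=1$ and
$\varphi(\tau,x)=\phi(x)$ for $\tau\in[0,T]$, yields
$$
\int_{\R^d}(u_{m,n}(t)-k)^+\phi\dd x
\le\int_s^t\!\!\int_{\R^d}E_k^+[u_{m,n},\phi]\dd x\dd\tau\le C2^{-m}.
$$
The constant $C$ is independent of $m,n,t$ because $|u_{m,n}|\le R$. Integrating in $t$
and passing to the limit, we find that $u\le k$ a.e.\ in $I\times B$. The same argument
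with $\T_n$ and the lower sign shows that $u\ge k$ a.e.\ in $I\times B$ if $u^c\ge k$ there.

Apply this to the countably many $I$, $B$, $k$ with rational parameters. Since $u^c$ is
continuous and $\partial\Omega$ is a null set, (a) follows.

\smallskip
(b) By continuity, \eqref{compatible} holds on $[0,T]\times\Omega^c$. It remains true
when $k$ is replaced by $k'=k\pm\e$ with $\e>0$. For large $m\wedge n$, Lemma
\ref{lem:reset} with $s=0$ and $t=T$ thus gives
$$
0\le\int_\Omega(u_0-k')^\pm\varphi(0,\cdot)\dd x+\int_ME_{k'}^\pm[u_{m,n},\varphi]\dd x\dd t.
$$
By Lemma \ref{lem:limit}(a) we may replace $u_{m,n}$ by $u$ for all but countably many
$\e$, and by Lemma \ref{lem:limit}(b) we may then replace $k'$ by $k$.

This is the claim, provided that $D_k^\pm[u,\varphi]=0$ a.e.\ in $Q^c$. There $u=u^c$
by (a). Where $(u^c-k)^\pm=0$, all three terms of $D^\pm_k$ vanish. At the other points
of $Q^c$ the nonnegative function $\varphi$ is zero, and hence so are
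$\partial_t\varphi$ and $\nabla\varphi$.
\end{proof}

\section{From compatible pairs to the boundary inequality}\label{sec:boundary}

When $b$ is strictly increasing, \eqref{admissible} and \eqref{compatible} are the same
condition and nothing more is needed. For general $b$ we use cut-off functions. Let
$q(x)=\operatorname{dist}(x,\Omega^c)$ and
$$\zeta_\delta\coloneqq\rho_{\delta/2}*\big(1\wedge(q/\delta-1)^+\big).$$
Then $\zeta_\delta\in C_c^\infty(\Omega)$, $0\le\zeta_\delta\le1$, and
$\zeta_\delta\to1$ pointwise in $\Omega$ as $\delta\to0$. Moreover, for
$0\le\psi\in C_c(\R^d)$,
\begin{equation}\label{layer}
\int_\Omega|\nabla\zeta_\delta|\,\psi\dd x
\le\frac1\delta\int_{\{\delta<q<2\delta\}}\rho_{\delta/2}*\psi\dd x
\longrightarrow\int_{\partial\Omega}\psi\dd\sigma\qquad\text{as }\delta\to0.
\end{equation}
The inequality holds because $|\nabla q|\le1$. The limit is computed in normal
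coordinates along $\partial\Omega$, whose Jacobian is $1+O(\delta)$ in the layer by \eqref{AO}.

\begin{proposition}\label{prop:boundary}
Let $u\in L^\infty(M)$ and $r>0$. If $\E_k^\pm(\varphi)\ge0$ for all $\pm$-compatible
pairs, then \eqref{entropy} holds for all pairs satisfying \eqref{admissible}.
\end{proposition}

\begin{proof}
It suffices to treat the upper sign. The lower sign follows on replacing $u,u_0,u^c,k$
by their negatives and $f,b$ by $-f(-\,\cdot),-b(-\,\cdot)$.

\smallskip\noindent\textbf{1)} Let $(k,\varphi)$ satisfy \eqref{admissible} and set
$$K\coloneqq k\vee\sup\{u^c(t,x):(t,x)\in Q^c,\ \varphi(t,x)>0\},$$
with $\sup\emptyset=-\infty$. Since $b$ is continuous and nondecreasing,
\eqref{admissible} gives $b(K)=b(k)$. Put $\varphi_\delta=(1-\zeta_\delta)\varphi$. Both
$(k,\zeta_\delta\varphi)$ and $(K,\varphi_\delta)$ are $+$-compatible, so
$$
0\le\E_k^+(\zeta_\delta\varphi)+\E_K^+(\varphi_\delta)
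=\E_k^+(\varphi)+\big(\E_K^+(\varphi_\delta)-\E_k^+(\varphi_\delta)\big).
$$
In the last difference the two terms containing $\L^{<r}[\varphi_\delta]$ cancel,
because $b(K)=b(k)$. What remains of it is
\begin{align*}
&\int_Q\varphi\,\big(F^+(u,k)-F^+(u,K)\big)\cdot\nabla\zeta_\delta\dd x\dd t
+\int_Q(1-\zeta_\delta)\big(D_K^+[u,\varphi]-D_k^+[u,\varphi]\big)\dd x\dd t\\
&\qquad+\int_\Omega(1-\zeta_\delta)\big((u_0-K)^+-(u_0-k)^+\big)\varphi(0,\cdot)\dd x.
\end{align*}
The second and third integrals tend to zero with $\delta$ by dominated convergence. In
the first,
$$|F^+(u,k)-F^+(u,K)|=|f(u\wedge K)-f(u\wedge k)|\le L_f(K-k).$$
Using \eqref{layer} with $\psi=\int_0^T\varphi\dd t$, we conclude that
\begin{equation}\label{coarse}
\E_k^+(\varphi)+L_f(K-k)\int_\Gamma\varphi\dd\sigma\dd t\ge0.
\end{equation}

\smallskip\noindent\textbf{2)} Let $\e>0$. By a partition of unity, $\varphi$ is a
finite sum of nonnegative test functions $\varphi^i$ such that $u^c$ oscillates by at
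most $\e$ on $Q^c\cap\{\varphi^i>0\}$. Each pair $(k,\varphi^i)$ satisfies
\eqref{admissible}. Since $\Gamma\subset Q^c$, the corresponding level $K_i$ obeys
$$K_i-k\le(u^c-k)^++\e\qquad\text{on }\Gamma\cap\{\varphi^i>0\}.$$
Summing \eqref{coarse} over $i$, we get
$$\E_k^+(\varphi)+L_f\int_\Gamma\big((u^c-k)^++\e\big)\varphi\dd\sigma\dd t\ge0,$$
and \eqref{entropy} follows as $\e\to0$.
\end{proof}

\section{Existence of entropy solutions}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u\in L^\infty(M)$ be the limit in Lemma \ref{lem:monotone}. Proposition
\ref{prop:limit}(a) gives the exterior condition in Definition \ref{def}. Propositions
\ref{prop:limit}(b) and \ref{prop:boundary} give the entropy inequalities.
\end{proof}

\begin{remark}
Under the additional hypotheses of Remark \ref{rem:assumptions}, problem \eqref{E} has
at most one entropy solution \cite{AEJM25}. The construction then has two further consequences.
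\begin{enumerate}[(a)]
\item Solutions depend monotonically on both $u_0$ and $u^c$. Indeed, this is true of
each $u_{m,n}$ when the same $R$ and $S$ are used for both sets of data.
\item The functions $u_{n,n}$, whose exterior values are simply overwritten by
$g_{n,n}$ at the times in $\T_n$, converge a.e.\ to the solution. Indeed,
$\lim_mu_{m,n}\le u_{n,n}\le\lim_lu_{n,l}$. Both bounds are monotone in $n$, and the
proof above shows that both of their limits are entropy solutions.
\end{enumerate}
\end{remark}

\appendix
\section{The Cauchy problem}\label{app}

We follow the classical method of monotone schemes \cite{CrMa80}, which was applied to
nonlocal equations in \cite{CiJa11}.

\begin{proof}[Proof of Proposition \ref{prop:cauchy}]
We may assume that $f(0)=0$ and $b(0)=0$. If $|k|>R$, then $\sgn^\pm(v-k)$ is constant,
and $f(k)$ and $b(k)$ drop out of \eqref{cauchy} because $\nabla\varphi$ and
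$\L^{<r}[\varphi]$ have zero integral in $x$. We may therefore modify $f$ and $b$
outside $[-R,R]$ and assume that they have a global Lipschitz constant $\lambda$.

\smallskip\noindent\textbf{1)} \textit{A monotone scheme.}
For $e\in\{\pm e_1,\dots,\pm e_d\}$ let $p_e(a)=\frac12(\lambda a-e\cdot f(a))$. These
functions are nondecreasing, and $-\sum_ep_e(a)\,e=f(a)$. For $h>0$ put
$$A_hv\coloneqq\sum_e\frac{p_e(v(\cdot+he))-p_e(v)}h+\L^{\ge h}[b(v)].$$
Each term has the form $J[p(v)]$, where $p$ is Lipschitz and nondecreasing, $p(0)=0$,
and $J[\psi]=\int(\psi(\cdot+z)-\psi)\dd\nu(z)$ for a finite measure $\nu\ge0$. So $A_h$
is Lipschitz on $L^1(\R^d)$, and the ordinary differential equation $\partial_tv=A_hv$
defines a semigroup $S_t^h$ on $L^1(\R^d)$. It fixes $0$ and commutes with translations.

Let $v$ be a solution, and let $w$ be a solution or a constant. Both are absolutely
continuous in $t$ for a.e.\ $x$, so
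\begin{equation}\label{chain}
\partial_t(v-w)^\pm=\sgn^\pm(v-w)\,(A_hv-A_hw)\qquad\text{a.e.}
\end{equation}
We have $\sgn^\pm(v-w)(p(v)-p(w))=(p(v)-p(w))^\pm$, and $\sgn^\pm(a)\,c\le c^\pm$ for all
$a,c\in\R$. Hence each term satisfies
\begin{equation}\label{kato}
\sgn^\pm(v-w)\,J[p(v)-p(w)]\le J\big[(p(v)-p(w))^\pm\big].
\end{equation}
Since $\int J[\psi]\dd x=0$ for $\psi\in L^1$, it follows that $\|(v-w)^\pm\|_{L^1}$ is
nonincreasing in time when $w$ is a solution or $w=\pm R$. Thus $S^h_t$ is an order
preserving $L^1$-contraction which maps $X$ into itself.

\smallskip\noindent\textbf{2)} \textit{Convergence.}
Let $v_0\in X$ and $v_h(t)=S^h_tv_0$. By 1), $\|v_h(t)\|_{L^1}\le\|v_0\|_{L^1}$ and
\begin{equation}\label{space}
\sup_{|y|\le\e}\|v_h(t,\cdot+y)-v_h(t)\|_{L^1}\le
\omega(\e)\coloneqq\sup_{|y|\le\e}\|v_0(\cdot+y)-v_0\|_{L^1}.
\end{equation}
Let $\psi\in C_b^2(\R^d)$. By Taylor's formula and the symmetry of $\mu$, the adjoint of
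each operator $J$ occurring in $A_h$ satisfies
$$
\|J^*[\psi]\|_\infty\le\Lambda(\psi)\coloneqq\|\nabla\psi\|_\infty
+\int_{\R^d}\big(\|D^2\psi\|_\infty|z|^2\big)\wedge\big(2\|\psi\|_\infty\big)\dd\mu(z).
$$
Test the equation against $\psi$, and do the same with \eqref{chain}--\eqref{kato} for
$w=0$. With $C$ depending only on $d$, $\lambda$, and $\|v_0\|_{L^1}$, this gives
\begin{align}
\Big|\int(v_h(t)-v_h(s))\psi\dd x\Big|&\le C|t-s|\Lambda(\psi),\label{time}\\
\int|v_h(t)|\psi\dd x&\le\int|v_0|\psi\dd x+Ct\Lambda(\psi)\qquad\text{if }\psi\ge0.\label{tail}
\end{align}
In \eqref{time} take $\psi=\rho_\e*\eta$ with arbitrary $|\eta|\le1$. Together with
\eqref{space}, this yields
$$\|v_h(t)-v_h(s)\|_{L^1}\le2\omega(\e)+C_\e|t-s|$$
with $C_\e$ independent of $h$. In \eqref{tail} take $\psi=\theta(\cdot/\ell)$, where
$\theta\ge0$ is smooth, vanishes for $|x|\le1$, and equals $1$ for $|x|\ge2$. Then
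$\Lambda(\psi)\to0$ as $\ell\to\infty$ by dominated convergence. So the tails of
$v_h(t)$ are small in $L^1$, uniformly in $h$ and for bounded $t$.

By the Kolmogorov--Riesz and Arzel\`a--Ascoli theorems, $(v_h)_h$ is precompact in
$C([0,T'];L^1(\R^d))$ for every $T'>0$. A diagonal argument gives one sequence $h\to0$
along which $S^h_tv_0$ converges in $L^1$, locally uniformly in $t$, for all $v_0$ in a
countable dense subset of $X$. Since the $S_t^h$ are contractions, the convergence
extends to all $v_0\in X$, and the limit $S_t$ satisfies (a) and (b).

\smallskip\noindent\textbf{3)} \textit{Entropy inequalities.}
By a translation in time we may take $s=0$. Let $h<r$ and split
$\L^{\ge h}=\L^{\ge r}+(\L^{\ge h}-\L^{\ge r})$. Take $w=k$ in \eqref{chain}, apply
\eqref{kato} to every term except $\L^{\ge r}[b(v_h)]$, multiply by $\varphi$, and
integrate. We obtain \eqref{cauchy} for $v_h$, except that $\L^{<r}[\varphi]$ is replaced
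by $\L^{<r}[\varphi]-\L^{<h}[\varphi]$, and $F^\pm(v_h,k)\cdot\nabla\varphi$ is replaced by
$$\sum_e\sgn^\pm(v_h-k)\big(p_e(v_h)-p_e(k)\big)\,\frac{\varphi(\tau,x-he)-\varphi(\tau,x)}h.$$
As $h\to0$, the difference quotients tend to $-e\cdot\nabla\varphi$ and
$\L^{<h}[\varphi]$ tends to $0$, uniformly and with supports in a fixed compact set.
Since $-\sum_ep_e\,e=f$, the function $v_h$ satisfies \eqref{cauchy} up to an error that
vanishes with $h$. Lemma \ref{lem:limit}(a) now gives \eqref{cauchy} for
$v(\tau)=S_\tau v_0$ and all but countably many $k$, and Lemma \ref{lem:limit}(b)
extends it to every $k$.
\end{proof}

\end{document}
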